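\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\ot{\otimes}
\def\sa{\mathrm{sa}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\title{Gleason's Theorem for Sorkin's Hierarchy of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded functions on the finite rank projections of a
complex Hilbert space which have no interference of order $k+1$ in the
sense of Sorkin. In dimension at least $k+2$ they are the diagonals of
bounded $k$-linear forms, and this bound on the dimension is sharp. We
also extend the Mackey--Gleason theorem of Bunce and Wright from linear
functionals to polynomials of arbitrary degree. As a consequence, all
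bounded quantum measures on a von Neumann algebra come from bounded
decoherence functionals if and only if the algebra has no direct summand
of type $I_2$ or $I_3$.
\end{abstract}
\maketitle

\section{Introduction}

Gleason's theorem \cite{Gle} states that a probability measure on the
projections of a separable Hilbert space of dimension at least $3$ is the
restriction of a linear functional. Through the work of Christensen
\cite{Chr}, Yeadon \cite{Yea}, and Bunce and Wright \cite{BW} it reached
the following form.
\begin{enumerate}
\item[(BW)] \emph{If a von Neumann algebra has no direct summand of type
$I_2$, then every bounded, finitely additive complex measure on its
projections extends to a bounded linear functional.}
\end{enumerate}

Sorkin \cite{Sor} placed additivity at the bottom of a hierarchy of sum
rules. The $k$th rule says that $k+1$ mutually exclusive alternatives have
no joint interference, and the second one is obeyed by quantum mechanics.
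For functions on an algebra of sets he proved that the second rule forces
the function to be the diagonal of a biadditive function, the decoherence
functional. He suggested that a trilinear form should play this role at
the next level. The commutative theory was developed further in
\cite{Gud}. Chryssomalakos and Durdevich \cite{CD} obtained polynomials of
degree $k$ from the $k$th rule on any algebra, but they impose the rule on
arbitrary elements, not only on exclusive alternatives.

In Isham's approach to quantum histories \cite{Ish} the alternatives form
the projection lattice of a Hilbert space. The decoherence functionals on
such lattices were classified by Isham, Linden and Schreckenberg
\cite{ILS}, and for von Neumann algebras by Wright \cite{Wri}. These
theorems start from a biadditive function which is already defined on
\emph{all} pairs of projections. Thus, as Friedberg and Hohenberg
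\cite{FH} point out, the quadratic form of the probabilities is assumed
there. The sum rule, on the other hand, relates only commuting
projections. This leaves the problem of whether Sorkin's theorem and its
higher analogues hold on projection lattices. As far as we know, it has
remained unanswered even for $k=2$ in finite dimensions.

In this paper we solve the problem for Hilbert spaces and every $k$, and
for all von Neumann algebras when $k=2$. The second result follows from a
version of (BW) for polynomials of any degree. We begin by extracting
additive measures from a nonlinear function and linearizing them by (BW),
a device which is applied to multiplicative maps in \cite{Mol}. Here it
shows that the unitary group acts norm continuously on the space of all
solutions, after which we can use Lie algebra methods.

We now introduce our notation. For a von Neumann algebra $M$ we write
$M_\sa$, $P(M)$ and $U(M)$ for its self-adjoint elements, projections and
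unitaries. The central support of a projection $p$ is $c(p)$. We call $M$
\emph{$k$-admissible} if it has no direct summand of type $I_n$ with
$2\le n\le k+1$. The matrix units of $M_n=M_n(\C)$ are $e_{ij}$, and
$K(H)$ is the algebra of compact operators on $H$. We use the comparison
theory of projections \cite[Chapter 6]{KR} freely, in particular the
following fact.
\begin{enumerate}
\item[(S)] For every $N\ge1$, each projection is an orthogonal sum of $N$
equivalent projections and $N-1$ abelian projections, some of which may be
zero.
\end{enumerate}

Self-adjoint elements are \emph{orthogonal} if their product is zero. For
a function $\mu$ and pairwise orthogonal $a_1,\dots,a_j$ in its domain put
\[
I_j\mu(a_1,\dots,a_j)=\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}
\mu\Bigl(\sum_{i\in S}a_i\Bigr).
\]
We say that $\mu$ has \emph{grade $k$} if $I_{k+1}\mu=0$. Grade $0$ means
constant. For $k\ge1$, grade $k$ means that $I_k\mu$ is additive on
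orthogonal sums in each variable. A \emph{grade $k$ measure} is a function
of grade $k$ on projections with $\mu(0)=0$.

Polynomials on normed spaces are always continuous. The \emph{polar form}
of a homogeneous polynomial is the symmetric multilinear form of which it
is the diagonal. Forms on $M_\sa$ are extended complex-multilinearly to
$M$. Recall that a map which is bounded on bounded sets is a polynomial of
degree at most $k$ as soon as its compositions with continuous linear
functionals are such polynomials on every affine line. In particular, if
a map of two variables is bounded on bounded sets and is a polynomial of
degree at most $k$ in each variable separately, then it is a polynomial.

\section{Statement of the results}

Throughout, $k$ is a positive integer. We begin with Hilbert spaces. The
case $k=1$ of the first theorem is Gleason's theorem for bounded measures.

\begin{theorem}\label{T:hilbert}
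Let $H$ be a complex Hilbert space with $\dim H\ge k+2$, and let $\mu$ be
a bounded complex grade $k$ measure on the finite rank projections of $H$.
Then there is a bounded symmetric $k$-linear form $B$ on $K(H)$ such that
\begin{equation}\label{E:form}
\mu(p)=B(p,\dots,p)
\end{equation}
for every finite rank projection $p$. In particular, if $\dim H<\infty$,
then $\mu(p)=\tr(Tp^{\ot k})$ for an operator $T$ on $H^{\ot k}$.

Suppose moreover that $H$ is separable and that $\mu$ is defined on all
projections and is continuous along increasing sequences. Then $B$ has a
bounded extension to $B(H)$ for which \eqref{E:form} holds for every
projection.
\end{theorem}

Conversely, \eqref{E:form} defines a grade $k$ measure for every
$k$-linear form $B$.

\begin{remark}\label{R:sharp}
The restriction on the dimension is sharp. Let $2\le n\le k+1$ and let $g$
be the indicator function of a single rank-one projection in $M_n$. If
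$a=\sum_it_ip_i$ is self-adjoint, with $p_1,\dots,p_n$ orthogonal and of
rank one, put
\[
F(a)=\sum_{i=1}^n g(p_i)\prod_{j\ne i}(t_i-t_j).
\]
Only simple eigenvalues contribute, so $F$ is well defined. It is bounded
on the unit ball and is a polynomial of degree at most $k$ on every
abelian subalgebra. Hence $\mu(p)=(\tr p+F(p))/n$ is a bounded grade $k$
measure with $\mu\ge0$ and $\mu(1)=1$. On rank-one projections $F(p)$
equals $g(p)$ if $n\ge3$, and $g(p)-g(1-p)$ if $n=2$. So neither $F$ nor
$\mu$ is continuous.

Boundedness cannot be replaced by positivity when $k\ge2$. A
counterexample is $\mu(p)=\varphi(\langle p\xi,\xi\rangle)^2$, where $\xi$
is a unit vector and $\varphi:\R\to\R$ is additive and discontinuous.
\end{remark}

An equivalent form of (BW) says that a functional which is bounded on the
unit ball and linear on every abelian subalgebra is linear. Our second
result extends this to every degree.

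\begin{theorem}\label{T:poly}
Let $M$ be a $k$-admissible von Neumann algebra and $X$ a Banach space.
Suppose that $F:M_\sa\to X$ is bounded on the unit ball and that its
restriction to $A_\sa$ is a polynomial of degree at most $k$ for every
abelian von Neumann subalgebra $A$ of $M$. Then $F$ is a polynomial of
degree at most $k$. If $M$ is not $k$-admissible, this fails already for
real-valued $F$.
\end{theorem}

Finally we turn to Sorkin's quantum measures, which are the nonnegative
grade $2$ measures with $\mu(1)=1$. A \emph{decoherence functional} on $M$
is a function $d:P(M)\times P(M)\to\C$ which is additive on orthogonal
sums in each variable and satisfies $d(p,q)=\overline{d(q,p)}$,
$d(p,p)\ge0$ and $d(1,1)=1$.

\begin{theorem}\label{T:quantum}
Let $M$ be a von Neumann algebra with no direct summand of type $I_2$ or
$I_3$, and let $X$ be a complex Banach space. For every bounded grade $2$
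measure $\mu:P(M)\to X$ there is a unique bounded symmetric bilinear map
$B:M\times M\to X$ with
\[
\mu(p)=B(p,p)\qquad(p\in P(M)).
\]
In particular, every bounded quantum measure on $M$ is the diagonal of a
unique bounded real-valued decoherence functional. If $M$ has a direct
summand of type $I_2$ or $I_3$, both assertions fail.
\end{theorem}

For $k\ge3$ a homogeneous polynomial of degree $k$ on an abelian algebra
is not determined by its values on projections, as $t_1^2t_2-t_1t_2^2$
shows. For this reason Theorem~\ref{T:hilbert} needs its own proof. We do
not obtain the analogue of Theorem~\ref{T:quantum} for grades $k\ge3$ on
general von Neumann algebras.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{T:hilbert}]
We first show that boundedness implies continuity. Then we settle the
finite-dimensional case by examining highest weight vectors, and finally
we prove an estimate independent of the dimension. The two lemmas on
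continuity are stated in the generality needed for Theorem~\ref{T:poly}.

\begin{lemma}\label{L:multi}
Let $M$ be $k$-admissible and $1\le j\le k$. Let $D$ be a bounded complex
function on orthogonal $j$-tuples of projections which is additive in each
variable. Then for every such tuple the function
$\varphi(u)=D(up_1u^*,\dots,up_ju^*)$ on $U(M)$ is norm continuous at $1$.
\end{lemma}

\begin{proof}
By additivity we may assume that each $p_i$ either lies in the largest
abelian direct summand or is orthogonal to it. Variables of the first kind
are fixed by conjugation. Freezing them, we may assume that $M$ has no
abelian direct summand. Now use (S) with $N=3$ and additivity again. We
may then assume that each $p_i$ either is abelian or has two orthogonal
equivalent copies under $r=1-\sum_l p_l$.

In fact an abelian $p_i$ also has two such copies. If $p_l$ is not
abelian, then $c(p_l)p_i\precsim p_l$, which gives the copies over
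$c(p_l)$. Over the remaining part of $c(p_i)$ the algebra is of type $I$,
its homogeneous summands have degree at least $k+2$, and $1-r$ is a sum of
at most $k$ abelian projections. So the copies exist there as well. It
follows that, for every $i$, the corner determined by $p_i+rc(p_i)$ has no
summand of type $I_2$.

Let $G_i$ be the group of unitaries which are the identity on $1-p_i-r$,
and let $\g_i$ be its Lie algebra. Conjugation by $v\in G_i$ fixes $p_l$
for $l\ne i$ and keeps $p_i$ in the above corner. The functional given by
(BW) has norm at most twice the bound of the measure on self-adjoint
elements. Applying (BW) in the $i$th variable we therefore get
\begin{equation}\label{E:move}
|\varphi(uv)-\varphi(u)|\le4\|D\|_\infty\|v-1\|
\qquad(u\in U(M),\ v\in G_i).
\end{equation}

Fix $0<\theta<1$. Choose $s_i$ with $s_i^*s_i=p_i$ and $s_is_i^*\le r$,
and put $g_i=\exp\theta(s_i-s_i^*)\in G_i$. If $l\ne i$ and
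$z\in p_iMp_l$, then $y=s_iz-z^*s_i^*$ lies in $\g_l$, and
\[
g_iyg_i^*=(\cos\theta)y-(\sin\theta)(z-z^*).
\]
Hence every skew-adjoint element of $M$ is in the sum of the spaces $\g_l$
and $g_i\g_lg_i^*$. In other words, the map
\[
(x_l,y_{il})\longmapsto\prod_le^{x_l}\prod_{i\ne l}g_ie^{y_{il}}g_i^*
\qquad(x_l,y_{il}\in\g_l)
\]
into $U(M)$ has surjective derivative at $0$. By the Lyusternik--Graves
theorem it maps neighbourhoods of $0$ onto neighbourhoods of $1$. So every
$u$ close enough to $1$ is a product of at most $3j^2$ elements of
$\bigcup_iG_i$, each within $\theta$ of $1$. By \eqref{E:move},
$|\varphi(u)-\varphi(1)|\le12j^2\|D\|_\infty\theta$.
\end{proof}

\begin{lemma}\label{L:cont}
Let $M$ be $k$-admissible, let $\Lambda\subset\R$ be a finite set
containing $0$, and let $M_\Lambda$ be the set of self-adjoint elements
with spectrum in $\Lambda$. For every $\varepsilon>0$ there is $\delta>0$
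such that
\[
|F(uau^*)-F(a)|\le\varepsilon\|F\|_\infty
\]
whenever $F:M_\Lambda\to\C$ is bounded and of grade $k$, $a\in M_\Lambda$,
$u\in U(M)$ and $\|u-1\|<\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $F_m,a_m,u_m$ violating the inequality, with
$\|F_m\|_\infty=1$ and $\|u_m-1\|\to0$. The von Neumann algebra
$\tilde M$ of bounded sequences in $M$ is $k$-admissible. Put $a=(a_m)$
and $u=(u_m)$. Let $\mathcal G_j$ be the space of bounded functions of
grade $j$ on $\tilde M_\Lambda$ whose values do not change when finitely
many terms of the argument are altered. These spaces are invariant under
the operator $(TG)(b)=G(ubu^*)$.

We claim that $(T-1)\mathcal G_j\subset\mathcal G_{j-1}$ for
$1\le j\le k$. If $G\in\mathcal G_j$, then by additivity $I_jG$ is
determined by the functions
\[
D(p_1,\dots,p_j)=I_jG(\lambda_1p_1,\dots,\lambda_jp_j)
\qquad(\lambda_i\in\Lambda).
\]
Altering finitely many terms of $u$ does not change
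$D(up_1u^*,\dots,up_ju^*)$, and it can bring $u$ arbitrarily close to $1$.
By Lemma~\ref{L:multi} this value equals $D(p_1,\dots,p_j)$. Thus
$I_j(TG-G)=0$, as claimed.

Since $\mathcal G_0$ consists of constants, $(T-1)^{k+1}=0$ on
$\mathcal G_k$. So for $G\in\mathcal G_k$ the sequence $(T^rG)(a)$ is a
bounded polynomial in $r$, and hence is constant. Taking
$G(b)=\lim_\omega F_m(b_m)$ for a free ultrafilter $\omega$, we contradict
$|G(uau^*)-G(a)|\ge\varepsilon$.
\end{proof}

\emph{Step 1. The case $H=\C^n$.}
We show by induction on $k\ge0$ that, for $n\ge k+2$, every bounded
function of grade $k$ on $P(M_n)$ is the restriction of a polynomial of
degree at most $k$. The case $k=0$ is trivial. Let $k\ge1$. By
Lemma~\ref{L:cont} these functions form a closed subspace of $C(P(M_n))$
which is invariant under $(\pi(u)f)(a)=f(u^*au)$. By the Peter--Weyl
theorem it suffices to treat a highest weight vector $\mu$ of this
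subspace. We take the Borel subgroup to be lower triangular.

Write $i'=n+1-i$. For a partition
$\alpha=(\alpha_1\ge\dots\ge\alpha_\ell>0)$ with $2\ell\le n$, put
$\alpha_{\ell+1}=0$ and
\[
f_\alpha(a)=\prod_{m=1}^\ell
\Bigl(\det(a_{ij'})_{1\le i,j\le m}\Bigr)^{\alpha_m-\alpha_{m+1}}.
\]
This is a highest weight vector of degree $|\alpha|=\sum\alpha_i$. It
generates an irreducible $U(n)$-module $V_\alpha$ of polynomials on $M_n$.
By the Cartan--Helgason theorem (see \cite{GW}), the $L^2$-space of the
projections of rank $j$ is the multiplicity free sum of the restrictions
of the $V_\alpha$ with $\ell\le j\le n-\ell$. For the other values of $j$
the function $f_\alpha$ vanishes on these projections. Consequently
\begin{equation}\label{E:hw}
\mu(p)=\gamma(\tr p)f_\alpha(p)
\end{equation}
for some $\alpha$ and some nonzero polynomial $\gamma$ of degree at most
$n-2\ell$. We have to prove that
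\begin{equation}\label{E:deg}
\deg\gamma+|\alpha|\le k.
\end{equation}
We shall use the elementary fact that, for a polynomial $\beta$ of degree
$d\le m$, the function $\beta(x_1+\dots+x_m)$ on $\{0,1\}^m$ is not
represented by a polynomial of degree less than $d$. Applied to diagonal
projections, it gives \eqref{E:deg} when $\ell=0$. Let $\ell\ge1$.

Extend $\mu$ to all idempotents by \eqref{E:hw}. A family of idempotents
with zero pairwise products is similar to a family of orthogonal
projections, and $U(n)$ is Zariski dense in $GL_n(\C)$. So $I_{k+1}\mu$
vanishes on all such families. For a rank-one idempotent $q$, the function
\[
\nu(p)=\mu(p+q)-\mu(p)
\]
on the idempotents of $(1-q)M_n(1-q)\cong M_{n-1}$ therefore has grade
$k-1$. By the induction hypothesis and Zariski density, $\nu$ is the
restriction of a polynomial of degree at most $k-1$.

Suppose that $n=2\ell$, so that $\gamma$ is constant. Take
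$q=e_{\ell\ell}+e_{\ell\ell'}$ and $p=\sum_{i<\ell}(e_{ii}+se_{ii'})$,
where $s\in\C$. Then $\nu(p)=\gamma s^{|\alpha|-\alpha_\ell}$, whence
$|\alpha|-\alpha_\ell\le k-1$. If $\alpha_\ell\ge2$, the left side is at
least $2(\ell-1)=n-2\ge k$, which is impossible. So $\alpha_\ell=1$ and
\eqref{E:deg} holds.

Suppose that $n>2\ell$. Put $o=\ell+1$ and take
\[
q=e_{1o}+e_{1n}+e_{oo}+e_{on},\qquad
p=\sum_{i\le\ell}(e_{ii}+se_{ii'})-e_{1o}+\sum_{i=\ell+2}^{n-\ell}x_ie_{ii},
\]
where $x_i\in\{0,1\}$. These are idempotents, $q$ has rank one, and
$pq=qp=0$. With $j=\ell+\sum x_i$ we have
\[
\nu(p)=\gamma(j+1)(s+1)^{\alpha_1}s^{|\alpha|-\alpha_1}
-\gamma(j)s^{|\alpha|}.
\]
Since $p$ is affine in $(s,x)$, the coefficient of $s^d$ is represented by
a polynomial in $x$ of degree at most $k-1-d$, and is zero if $d\ge k$. If
$\gamma$ is not constant, the coefficient $\gamma(j+1)-\gamma(j)$ of
$s^{|\alpha|}$ gives $\deg\gamma-1\le k-1-|\alpha|$. If $\gamma$ is
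constant, the coefficient of $s^{|\alpha|-1}$ is $\gamma\alpha_1\ne0$, so
$|\alpha|\le k$. This proves \eqref{E:deg} and completes the induction.

We have shown more precisely that every bounded function of grade $k$ has
the form
\begin{equation}\label{E:expand}
\mu(p)=\sum_{i+j\le k}\Bigl(\frac{\tr p}{n}\Bigr)^ih_{ij}(p),
\qquad h_{ij}\in V^j:=\bigoplus_{|\alpha|=j}V_\alpha .
\end{equation}

\emph{Step 2. A uniform estimate.}
Let $n=4r$ with $r\ge2k$, and let $C$ denote constants depending only on
$k$. Write $\|h\|$ for the supremum of $|h|$ on the unit ball of $M_n$. We
claim that $\|h_{ij}\|\le C\|\mu\|_\infty$ in \eqref{E:expand}. Let $N(h)$
be the supremum of $|h(v)|$ over the partial isometries $v$ of rank $r$
with $v^2=0$. We first prove that
\begin{equation}\label{E:nil}
\|h\|\le CN(h)\qquad(h\in V^j,\ j\le k).
\end{equation}

Let $e$ and $e'$ be the projections onto the first and the last $r$
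coordinates. Put
\[
(\Pi h)(a)=h(eae'),\qquad R=\int_{U(n)}\pi(u)\Pi\pi(u)^{-1}\,du .
\]
A complex polynomial on $M_r$ attains its maximum modulus over the unit
ball at a unitary. Hence $\|Rh\|\le N(h)\le\|h\|$.

Let $d_\alpha(m)$ be the dimension of the irreducible representation of
$GL_m(\C)$ with highest weight $\alpha$. By the Cauchy decomposition (see
\cite{GW}), the left and right translates of $f_\alpha$ span a space
$W_\alpha\supset V_\alpha$ of dimension $d_\alpha(n)^2$. Moreover
$\Pi W_\alpha$ is the corresponding space of polynomials on $eM_ne'$. It
has dimension $d_\alpha(r)^2$, contains $f_\alpha$, and is irreducible
under the subgroup $U(r)\times U(r)$ of $U(n)$. So
$\Pi W_\alpha\subset V_\alpha$. By Schur's lemma, $R$ acts on $V_\alpha$
as the scalar $c_\alpha=d_\alpha(r)^2/\dim V_\alpha$.

By the hook-content formula, $d_\alpha(r)/d_\alpha(n)$ is a product of
$|\alpha|$ numbers $(r+m)/(4r+m)$ with $|m|\le r/2$. Thus
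$81^{-k}\le c_\alpha\le1$. Since $\prod_{|\alpha|=j}(R-c_\alpha)=0$ on
$V^j$, the inverse of $R$ on $V^j$ is a polynomial in $R$ whose degree and
coefficients are bounded by $C$. Hence $\|h\|\le C\|Rh\|$, and
\eqref{E:nil} follows.

Let $j$ be the largest second index occurring in \eqref{E:expand}. For $v$
as above and an integer $l\in[r,3r]$, choose a projection $q$ of rank
$l-r$ orthogonal to $vv^*+v^*v$. Then
\[
p_\zeta=\tfrac12(vv^*+v^*v+\zeta v+\bar\zeta v^*)+q\qquad(|\zeta|=1)
\]
is a projection of rank $l$. The Fourier coefficient of $\mu(p_\zeta)$ at
$\zeta^j$ is $2^{-j}\sum_i(l/n)^ih_{ij}(v)$. Among the numbers $l/n$ there
are $k+1$ with mutual distances at least $1/(4k)$. Interpolation gives
$N(h_{ij})\le C\|\mu\|_\infty$, and so $\|h_{ij}\|\le C\|\mu\|_\infty$.
Subtracting these terms and repeating the argument proves the claim.

\emph{Step 3. Conclusion.}
Since $\mu(0)=0$, the polynomials obtained above have no constant term. A
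term $B_j(a,\dots,a)$ of degree $j\ge1$ can be replaced by
$B_j(a,\dots,a,a^{k-j+1})$ without changing its values on projections.
This gives \eqref{E:form} in finite dimensions.

Let $\dim H=\infty$. For each subspace $E$ of dimension $4r$, $r\ge2k$, we
obtain a symmetric form of norm at most $C\|\mu\|_\infty$ which represents
$\mu$ on the projections with range in $E$. Compose it with the
compression to $E$. These subspaces form a directed set, and any pointwise
cluster point $B$ of the resulting net of forms on $K(H)$ satisfies
\eqref{E:form}.

For the last assertion, extend $B$ to $B(H)=K(H)^{**}$ by iterated
weak$^*$ limits (the Aron--Berner extension, see \cite{Din}). Let $p$ be
the sum of an infinite sequence of orthogonal rank-one projections, with
partial sums $p_m$. The closed span of this sequence is $c_0$. Every
bounded multilinear form on $c_0$ is a norm limit of linear combinations
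of products of coordinate functionals \cite{Pel,Din}. Hence
$B(p_{m_1},\dots,p_{m_k})$ has a limit as $\min_i m_i\to\infty$. This
limit equals both the iterated limit $B(p,\dots,p)$ and
$\lim_m\mu(p_m)=\mu(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Suppose that $M$ has a direct summand $Z\ot M_n$ with $Z$ abelian and
$2\le n\le k+1$. A character of $Z$ gives a $*$-homomorphism $M\to M_n$
which is the identity on $1\ot M_n$. Composing it with the function $F$ of
Remark~\ref{R:sharp} yields the required counterexample.

For the positive assertion we may take $X=\C$. The homogeneous components
of $F$ on abelian subalgebras are fixed linear combinations of functions
$F(ta)$ with $0\le t\le1$. So we may also assume that $F$ is homogeneous
of degree $k$. Let $Q$ be the Banach space of all such functions, with the
supremum norm on the unit ball of $M_\sa$. The case $k=1$ is (BW). We let
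$k\ge2$ and assume the theorem for all smaller degrees. By the facts on
polynomials recalled in the introduction, the conclusion passes to finite
direct sums of algebras.

\emph{Step 1. The action of the Lie algebra.}
On an abelian subalgebra, the norm of the polar form of $F\in Q$ is
controlled by its values on tuples of projections. By polarization, these
are controlled by the values of $F$ on $M_\Lambda$, where
$\Lambda=\{0,\dots,k\}$. So the supremum over $M_\Lambda$ is an equivalent
norm on $Q$. The restriction of $F$ to $M_\Lambda$ has grade $k$. By
Lemma~\ref{L:cont}, the representation $(\pi(u)F)(a)=F(u^*au)$ of $U(M)$
on $Q$ is therefore continuous in the operator norm.

Continuous homomorphisms of Banach--Lie groups are smooth. Complexifying
the derivative, we get a bounded complex-linear map $\rho:M\to B(Q)$ with
\[
\pi(e^y)=e^{\rho(y)}\qquad(y=-y^*).
\]

\emph{Step 2. The case $M=M_n$, $n\ge k+2$.}
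By the Peter--Weyl theorem it is enough to show that a finite-dimensional
invariant subspace $V\subset Q$ consists of polynomials. Evaluation
defines a $U(n)$-equivariant map $\Phi:M_\sa\to V^*$. Its restriction
\[
f(t)=\Phi(\operatorname{diag}(t_1,\dots,t_n))
\]
is a polynomial of degree at most $k$. It takes values in the zero weight
space of $V^*$ and is equivariant under permutations. Let $E_{ij}$ denote
the action of $e_{ij}\in\mathfrak{gl}_n$ on $V^*$.

We use the vector-valued Chevalley restriction theorem of Khoroshkin,
Nazarov and Vinberg \cite[Theorem 2]{KNV}, in the form given in
\cite[Section 2]{Bal}. It states that such a map $f$ extends to a
$GL_n(\C)$-equivariant polynomial map $M_n\to V^*$ if and only if
$E_{i,i+1}^rf$ is divisible by $(t_i-t_{i+1})^r$ for all $i$ and $r$. By
symmetry it suffices to check this for $i=1$.

If $t_i=t_j$, then $f(t)$ is fixed by the copy of $U(2)$ acting on the
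coordinates $i,j$. Hence $t_i-t_j$ divides $E_{ij}f$. Suppose that
$E_{12}^rf=(t_1-t_2)^rg$ for some $r\ge1$. Then $\deg g\le k-1$. For
$l\ge3$ the operators $E_{1l}$ and $E_{l2}$ commute with $E_{12}$. So
$t_1-t_l$ divides $E_{1l}g$ and $t_2-t_l$ divides $E_{l2}g$. It follows
that
\[
E_{12}g=E_{1l}E_{l2}g-E_{l2}E_{1l}g
\]
vanishes when $t_1=t_2=t_l$. Its restriction to the hyperplane $t_1=t_2$
thus has $n-2\ge k$ distinct linear factors, and so is zero. Therefore
$(t_1-t_2)^{r+1}$ divides $E_{12}^{r+1}f$. By induction the polynomial
extension exists, and by equivariance it agrees with $\Phi$.

\emph{Step 3. The case $M=Z\ot M_n$, with $Z$ abelian and $n\ge k+2$.}
By Step 2, $F$ is a polynomial on $Z_0\ot M_n$ for each finite-dimensional
unital $*$-subalgebra $Z_0\subset Z$. The polar forms are compatible and
uniformly bounded, and the union of these algebras is norm dense. So some
polynomial $F_0$ on $M_\sa$ agrees with $F$ on the union.

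Every $a\in M_\sa$ has the form $u^*du$ with $u$ unitary and $d$ diagonal
\cite{Kad}. Choose unitaries $u_m\to u$ and self-adjoint diagonal elements
$d_m\to d$ in the union. By Step 1 and continuity on the diagonal
subalgebra,
\[
F_0(a)=\lim_m(\pi(u_m)F)(d_m)=(\pi(u)F)(d)=F(a).
\]

\emph{Step 4. Small corners.}
Put $n=k+2$ and $L=n^2$. Call a projection $p$ \emph{small} if $1-p$
majorizes $L-1$ orthogonal projections equivalent to $p$. We show that
every $F\in Q$ is a polynomial on $pMp$ when $p$ is small. Passing to a
corner, we may assume in this step that $M=N\ot M_n$, where
$N=pMp\ot M_n$. The algebra $N$ and all matrix algebras over it are
$k$-admissible. It suffices to prove that $x\mapsto F(x\ot e_{11})$ is a
polynomial on $N_\sa$.

For $x\in N_\sa$ put $A_x=W^*(1,x)\ot M_n$. By Step 3, $F$ has a polar
form $B_x^F$ on $A_x$. Let $\g=M_n(\C[t])$. Substituting $x$ for $t$ in
$z\in\g$ gives an element $z(x)\in A_x$. To $w\in\Sym^k\g$ we attach,
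linearly in $w$, a function $\widehat w:N_\sa\to Q^*$. For a symmetric
product $w=z_1\odot\dots\odot z_k$ it is given by
\[
\widehat w(x)(F)=B_x^F(z_1(x),\dots,z_k(x)).
\]
It is bounded on bounded sets. Let $W$ be the subspace of those $w$ for
which $\widehat w$ is a polynomial. Our aim is to show that
$(te_{11})^{\odot k}\in W$. We need three properties of $W$.

(a) \emph{$W$ is invariant under $\ad z$ for every $z\in\g$.}
Differentiate conjugation by the unitaries of $A_x$ and use complex
linearity. This gives
\[
\widehat{(\ad z)w}(x)=-\rho(z(x))^*\widehat w(x),
\]
where the star denotes the Banach space adjoint. Since $\rho$ is bounded
and linear, the right side is a polynomial if $\widehat w$ is.

(b) \emph{A product with at most one nonconstant factor lies in $W$.}
For $m_1,\dots,m_k\in M_n$ consider
\[
y\longmapsto B_y^F(y\ot m_1,1\ot m_2,\dots,1\ot m_k).
\]
This function is bounded on the unit ball of $N_\sa$. It is linear on each
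abelian subalgebra $A$, by Step 3 applied to $A\ot M_n$. So it is linear
by (BW). Now substitute a power of $x$ for $y$.

(c) \emph{Let $e\in P(M_n)$ and $0<j<k$. A product of $j$ factors from
$e\g e$ and $k-j$ factors from $(1-e)\g(1-e)$ lies in $W$.}
For self-adjoint $a\in N\ot eM_ne$ and $b\in N\ot(1-e)M_n(1-e)$, let
$F_j(a,b)$ be the coefficient of $s^j$ in $F(sa+b)$. As a function of $a$
it satisfies the hypothesis of the theorem with degree $j$, and as a
function of $b$ with degree $k-j$. By the induction hypothesis $F_j$ is a
polynomial. Its polar form agrees with $B_x^F$ on tuples from $A_x$ having
$j$ entries in the first corner and $k-j$ in the second. Hence
$\widehat w(x)(F)$ is a polynomial in $x$ whose degree is bounded
independently of $F$. This proves (c).

For $z_1,\dots,z_k\in\C[t]$ and indices $i_0,\dots,i_k$ write
\[
[z_1,\dots,z_k]=z_1e_{i_0i_1}\odot z_2e_{i_1i_2}\odot\dots\odot
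z_ke_{i_{k-1}i_k}.
\]
Call this a \emph{path} if the indices are distinct, and a \emph{cycle} if
$i_0=i_k$ is the only coincidence. We claim that all paths and cycles lie
in $W$.

Consider a path. Fix $1\le m<k$, put $l=i_m$, and choose an index $l^+$
which does not occur. This is possible because $n=k+2$. Let $w$ be
obtained by changing $l$ to $l^+$ in the $(m+1)$st factor only. This
disconnects the path, so $w\in W$ by (c). By (a), for $z\in\C[t]$ the
space $W$ contains
\[
\ad(ze_{ll^+})w=[\dots,z_m,zz_{m+1},\dots]-[\dots,zz_m,z_{m+1},\dots]^+,
\]
where the superscript means that $i_m$ is replaced by $l^+$. Use this also
with $(1,zz_m)$ in place of $(z,z_m)$, and subtract. We get
\[
[\dots,z_m,zz_{m+1},\dots]\equiv[\dots,zz_m,z_{m+1},\dots]\pmod W.
\]
So the path is congruent to $[z_1\cdots z_k,1,\dots,1]$, which lies in $W$
by (b). For a cycle the element $w$ is a path from $l^+$ to $l$. It
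therefore lies in $W$, and the same argument applies. The claim is proved.

Now let $\lambda$ be any linear functional on $\Sym^k\g$ which vanishes on
$W$, and put $h(a)=\lambda((ta)^{\odot k})$ for $a\in M_n$. By (c), the
polynomial $h$ is additive on orthogonal self-adjoint matrices. By (BW)
and the spectral theorem, $h(a)=\tr(Ta^k)$ for some $T\in M_n$. Polarize
this identity. The paths $[t,\dots,t]$ show that $T$ is diagonal. The
cycles show that any $k$ of its diagonal entries have sum zero. As $n>k$,
we get $T=0$. Thus every such $\lambda$ annihilates
$(te_{11})^{\odot k}$, and this element lies in $W$.

\emph{Step 5. The general case.}
Put $d=(2k+2)L$ and $n_0=2kd$. The abelian summand of $M$ is trivial, and
Step 3 covers the finitely many other summands of type $I_n$ with $n<n_0$.
So we may assume that $M$ is either properly infinite, or finite with no
summand of type $I_n$ for $n<n_0$. We construct a finite partition $(e_i)$
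of $1$ into projections with the following properties, where
$e_S=\sum_{i\in S}e_i$.
\begin{enumerate}
\item[(i)] The projection $e_S$ is small whenever $|S|\le2k+2$.
\item[(ii)] Every self-adjoint element with finite spectrum is a finite
sum $\sum t_jq_j$, with orthogonal projections $q_j$, such that the sum of
any $k$ of the $q_j$ is unitarily equivalent to a subprojection of $e_1$.
\end{enumerate}
In both cases the $q_j$ are obtained by applying (S) with $N=n_0$ to each
spectral projection.

Suppose that $M$ is finite, with centre-valued trace $\tau$. Abelian
projections have trace at most $1/n_0$. Obtain $(e_i)$ by applying (S) to
$1$ with $N=d$, and let $e_1$ be one of the $d$ equivalent pieces. Then
$\tau(e_i)\le1/d$, $\tau(e_1)\ge1/(2d)$ and $\tau(q_j)\le1/n_0$. Both
properties follow by comparing traces.

Suppose that $M$ is properly infinite. Take $d$ projections $e_i\sim1$.
Then (i) is clear. Write a sum $q$ of $k$ of the $q_j$ as $q'+q''$, where
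$q'$ collects the pieces from the families of $n_0$ equivalent
projections. Then $q''$ is finite, and $q'\precsim1-q$ because
$n_0\ge2k$. If $z$ is a central projection and $z(1-q)$ is finite, then
$z$ is finite and so $z=0$. Hence $1-q$ is properly infinite with central
support $1$. It follows that $q''\precsim1-q$, and then that $1-q\sim1$.
Choose $\tilde q\le e_1$ with $\tilde q\sim q$. Since also
$1-\tilde q\sim1$, property (ii) follows.

Let $F\in Q$. By (i) and Step 4, $F$ has compatible polar forms on the
corners $e_SMe_S$ with $|S|\le2k+2$. A tuple $(x_1,\dots,x_k)$ with
$x_m\in e_{i_m}Me_{j_m}$ lies in such a corner with $|S|\le2k$. Define $B$
on these tuples by the polar forms, and extend it multilinearly to $M$.
Then $B$ is bounded, and its diagonal $F_0$ agrees with $F$ on every
$e_SMe_S$ with $|S|\le2k+2$. Hence $F-F_0$ belongs to the closed subspace
\[
Q_0=\{G\in Q:\ G=0\text{ on }(e_SMe_S)_\sa\text{ whenever }|S|\le2k\}.
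\]
It remains to show that $Q_0=0$.

The same construction, applied to $G\in Q_0$, shows that $G$ also vanishes
on the corners with $|S|\le2k+2$. Consequently $Q_0$ is invariant under
$\pi(e^y)$ for all skew-adjoint $y\in e_SMe_S$ with $|S|\le2$, and hence
under $\rho(y)$. These elements $y$ span $M$, so $Q_0$ is invariant under
$\rho(M)$. Every unitary of $M$ is an exponential, so $Q_0$ is invariant
under $\pi(U(M))$.

Let $G\in Q_0$. By (ii), the polynomial $t\mapsto G(\sum t_jq_j)$ vanishes
whenever at most $k$ of the $t_j$ are nonzero. Its degree is at most $k$,
so it vanishes identically. Thus $G$ is zero on the elements with finite
spectrum. Since $G$ is continuous on every abelian subalgebra, $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quantum}]
On abelian subalgebras we follow Sorkin \cite{Sor}. Let $A$ be a
finite-dimensional abelian subalgebra with minimal projections $p_i$.
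Define a symmetric bilinear map on $A$ by
\[
B_A(p_i,p_i)=\mu(p_i),\qquad
B_A(p_i,p_j)=\tfrac12I_2\mu(p_i,p_j)\quad(i\ne j).
\]
Since $I_2\mu$ is biadditive, $B_A(p,p)=\mu(p)$ for all $p\in P(A)$.
Bilinearity and symmetry then give
\begin{equation}\label{E:sorkin}
2B_A(p,q)=\mu(p\vee q)+\mu(pq)-\mu(p-pq)-\mu(q-pq)
\qquad(p,q\in P(A)).
\end{equation}
Hence the maps $B_A$ are compatible under inclusions, and they are bounded
by $8\|\mu\|_\infty$ on pairs of self-adjoint contractions. They extend by
continuity to a compatible family $B_A$ indexed by all abelian von Neumann
subalgebras.

So $F(a)=B_A(a,a)$, for $a\in A_\sa$, is a well-defined function on
$M_\sa$. It is homogeneous of degree $2$, and it is a polynomial by
Theorem~\ref{T:poly}. Its polar form is the required map $B$. Any other
bounded symmetric bilinear map representing $\mu$ satisfies
\eqref{E:sorkin}. It therefore has the diagonal $F$ and equals $B$.

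If $\mu$ is a quantum measure, then $B$ is real on $M_\sa\times M_\sa$,
and its restriction to projections is a decoherence functional. Applying
(BW) in each variable shows that every bounded decoherence functional
extends to a bounded bilinear form (see \cite{Wri}). A real-valued one is
symmetric, so uniqueness follows.

Finally, suppose that $M$ has a summand $Z\ot M_n$ with $n=2$ or $3$.
Compose the measure of Remark~\ref{R:sharp} with the $*$-homomorphism
$M\to M_n$ given by a character of $Z$. We obtain a bounded quantum
measure which is discontinuous on $1\ot M_n$, so the first assertion
fails. For $n=3$ the second fails as well, because (BW) applies to $M_3$.

For $n=2$ we use another example. Every function on $P(M_2)$ has grade
$2$. Put $\mu(0)=0$, $\mu(1)=1$ and
$\mu(p)=1$ for every rank-one projection $p$, except that
$\mu(p_0)=\mu(1-p_0)=2$ for one such $p_0$. Pull $\mu$ back to $M$ as
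before. This measure is the diagonal of more than one bounded real
decoherence functional. Indeed, choose one projection from each pair
$\{p,1-p\}$ of rank-one projections in $M_2$. Define $d$ on commuting
pairs by \eqref{E:sorkin}. On noncommuting pairs of chosen projections
assign arbitrary bounded, symmetric, real values, and extend by the
relations $d(1-p,q)=d(1,q)-d(p,q)$ and symmetry. Each assignment gives a
bounded decoherence functional with diagonal $\mu$, so uniqueness fails.
\end{proof}

\begin{remark}
The two exceptional types thus behave differently. For type $I_3$ a
bounded decoherence functional may fail to exist. For $M_2$ one always
exists, but it is not unique and need not extend to a bilinear form.
Accordingly, the equivalence stated in the abstract refers to decoherence
functionals given by bounded bilinear forms. In the absence of a summand
of type $I_2$, these are all the bounded decoherence functionals.
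\end{remark}

\end{document}
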